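\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}

\title[Nonexpansive maps of Teichm\"uller space]{Nonexpansive quasi-isometries of Teichm\"uller space are isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In complex dimension at least two, the $1$-Lipschitz self-maps of Teichm\"uller space obey uniqueness theorems of the kind familiar for holomorphic maps. Such a map is an isometry if it is a quasi-isometry. It is the identity if it fixes three generic points, or if its displacement is bounded along each ray in a set of positive measure. The rigidity at infinity is derived from the existence of non-Busemann points.
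\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A self-map $f$ of a metric space $(M,d)$ is \emph{nonexpansive} if $d(f(x),f(y))\le d(x,y)$ for all $x,y\in M$. A basic tool for studying such maps is the horofunction compactification. Following M.~Rieffel \cite{Rieffel}, one calls a boundary point a \emph{Busemann point} if an almost geodesic ray converges to it.

In a proper ${\rm CAT}(0)$-space all boundary points are Busemann points, and nonexpansive maps are plentiful. The nearest point projection onto a ball is nonexpansive and fixes an open set. Moving every point a unit distance toward a basepoint, stopping if the basepoint is reached, is nonexpansive and has bounded displacement. So a nonexpansive map is determined neither by its values on an open set nor by its behavior at infinity.

\subsubsection*{The case of Teichm\"uller space}
H.~Royden \cite{Royden} proved that the Teichm\"uller distance is the Kobayashi distance. Hence the nonexpansive self-maps of Teichm\"uller space include all holomorphic ones. A.~Karlsson \cite{Karlsson} studied their iteration by means of horofunctions. Royden, and C.~Earle and I.~Kra \cite{EK}, determined the isometries. A.~Eskin, H.~Masur and K.~Rafi \cite{EMR}, and independently B.~Bowditch \cite{Bowditch}, showed that in dimension at least two every quasi-isometry is within bounded distance of an isometry.

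L.~Liu and W.~Su \cite{LiuSu} identified the horofunction boundary with the Gardiner-Masur boundary. H.~Miyachi \cite{Mi} found non-Busemann points in it, and C.~Walsh \cite{Walsh} determined the Busemann points. By work of A.~Azemar and M.~Fortier Bourque \cite{Azemar,AFB}, the Busemann points are nowhere dense. These results show that the Teichm\"uller distance is far from being nonpositively curved. We shall see that this failure is a source of rigidity.

\subsection{Results}
Let $T(X)$ be the Teichm\"uller space of a Riemann surface $X$ of finite analytic type $(g,m)$, with the Teichm\"uller distance $d_T$. No regularity is assumed of the maps below.

\begin{theorem}[Nonexpansive quasi-isometries]\label{thm:qi}
Suppose $3g-3+m\ge2$. A nonexpansive self-map of $T(X)$ at bounded distance from the identity is the identity. Consequently, every nonexpansive quasi-isometry of $T(X)$ is an isometry.
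\end{theorem}

\begin{theorem}[Three fixed points]\label{thm:three}
Suppose $3g-3+m\ge2$. There is an open dense set $\mathcal G\subset T(X)^3$, invariant under the mapping class group, with the following property. A nonexpansive self-map of $T(X)$ which fixes the three points of a triple in $\mathcal G$ is the identity.
\end{theorem}

In particular, a nonexpansive map which fixes a non-empty open set is the identity. We call the triples in $\mathcal G$ \emph{generic}. They are described by an explicit condition in \S\ref{subsec:three}.

\subsection{Uniqueness at the boundary}
Fix a basepoint $x_0\in T(X)$. For $[F]$ in the space $\PMF$ of projective measured foliations, let $R_F$ be the Teichm\"uller ray from $x_0$ with vertical foliation $F$. We equip $\PMF$ with the class of the Thurston measure. The first assertion of Theorem \ref{thm:qi} has the following much stronger form.

\begin{theorem}[Boundary uniqueness]\label{thm:boundary}
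Suppose $3g-3+m\ge2$. Let $f$ be a nonexpansive self-map of $T(X)$ other than the identity. Then, for almost every $[F]\in\PMF$,
\[
\lim_{t\to\infty}\frac{\ext_{f(R_F(t))}(F)}{\ext_{R_F(t)}(F)}=\infty,
\qquad\text{and hence}\qquad
\lim_{t\to\infty}d_T\bigl(R_F(t),f(R_F(t))\bigr)=\infty .
\]
\end{theorem}

Thus $f$ is the identity as soon as its displacement is bounded along each ray in a set of positive measure. For holomorphic self-maps of the unit disk, this follows from the uniqueness theorem of F.~and M.~Riesz. For holomorphic disks in Teichm\"uller space, see \cite{MiDisk}. In Theorem \ref{thm:boundary} the rigidity comes from the distance alone.

Both kinds of boundary points enter the proof. Almost every $[F]$ is a Busemann point, and this yields a version of Julia's lemma. A maximal rational foliation is not, and this prevents the geodesic flow toward it from being nonexpansive.

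\subsection{Sharpness}
When $3g-3+m=1$, the space $T(X)$ is a hyperbolic plane, and the examples above show that all three theorems fail. They also fail for $(1+\epsilon)$-Lipschitz maps, since the identity can be perturbed on a small ball.

In any dimension, every Teichm\"uller line is the image of a nonexpansive retraction, namely $y\mapsto\Phi_F^{\,b_F(x)-b_F(y)}(x)$ in the notation of \S\ref{subsec:lines}. Hence two fixed points never suffice in Theorem \ref{thm:three}, and the exceptional set in Theorem \ref{thm:boundary} can be non-empty.

\subsection{Convex hulls and retracts}
Masur asked whether the convex hull of three points can be the whole Teichm\"uller space (see \cite{MasurSurvey,FBR}). The image of a nonexpansive retraction is geodesically convex. For convex sets of this kind, Theorem \ref{thm:three} answers the question in every dimension at least two.

\begin{corollary}
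Suppose $3g-3+m\ge2$. The only nonexpansive retract of $T(X)$ which contains a generic triple is $T(X)$ itself.
\end{corollary}

\subsection{Plan of this paper}
In \S2 we collect the known results that we use. In \S3 we prove Theorem \ref{thm:three}. There we adapt ideas of de Figueiredo, Karlovitz and Bruck on nonexpansive retractions of Banach spaces \cite{dFK,Bruck1,Bruck2}. The point specific to Teichm\"uller space is that the boundary of a large fixed point set would produce a Hermitian operator of rank one on the quadratic differentials, which Royden's theorem forbids. For such operators in other spaces, compare \cite{SZ}.

In \S4 we prove Theorem \ref{thm:qi}. We show that a counterexample would make a geodesic flow nonexpansive, and that this contradicts the theorem of \cite{Mi}. In \S5 we prepare Julia's lemma and a magnification lemma for sets of positive measure. In \S6 we combine all of these to prove Theorem \ref{thm:boundary}.

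\subsection*{Remark}
We do not treat Masur's question for arbitrary convex sets. Nor do we decide whether the identity can be approximated, uniformly on compact sets, by other nonexpansive maps.

\subsection*{Notation}
We write $T=T(X)$, $d=d_T$ and $\xi=3g-3+m$, and assume $\xi\ge2$ throughout. The mapping class group is denoted by $\Mod$, and the fixed point set of $f$ by $\Fix(f)$.

\section{Extremal length and Teichm\"uller theory}

\subsection{The Teichm\"uller norm}\label{subsec:norm}
See \cite{IT,Royden} for this subsection. For $x\in T$, let $Q_x$ be the space of integrable holomorphic quadratic differentials on $x$, with the $L^1$-norm. The tangent space $V_x$ is dual to $Q_x$ under the complex bilinear pairing $\langle[\mu],q\rangle=\int\mu q$. The dual norms vary continuously, and $d$ is the associated length metric.

The norms of $Q_x$ and $V_x$ are strictly convex, and differentiable away from $0$. Put $J(0)=0$ and
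\[
J(q)=\|q\|\,\bigl[\,\bar q/|q|\,\bigr]\in V_x\qquad(q\ne0).
\]
Then $J$ is a homeomorphism from the cotangent bundle onto the tangent bundle, and $J(cq)=\bar c\,J(q)$ for $c\in\mathbb C$. By strict convexity, for $v\in V_x$ and $q\in Q_x$,
\begin{equation}\label{eq:J}
v=J(q)\quad\Longleftrightarrow\quad \|v\|=\|q\|\ \text{ and }\ \re\langle v,q\rangle=\|q\|^2 .
\end{equation}
The differential of $\frac12\|\cdot\|^2$ at $q\in Q_x$ is $\re\langle J(q),\cdot\,\rangle$. Its differential at $J(q)\in V_x$ is $\re\langle\,\cdot\,,q\rangle$.

\begin{proposition}[\cite{Royden,EK,EM}]\label{prop:royden}
The group of complex linear isometries of $Q_x$ is finite modulo scalars.
\end{proposition}

Indeed, when $2g+m\ge5$, such an isometry is a scalar times the pull-back by a conformal automorphism. The remaining types $(2,0)$ and $(1,2)$ reduce to $(0,6)$ and $(0,5)$ through the hyperelliptic involution.

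\subsection{Teichm\"uller geodesics}
Let $\exp_x(J(q))$ be the point of $T$ given by the Beltrami coefficient $\tanh(\|q\|)\,\bar q/|q|$ on $x$. The map $(x,v)\mapsto(x,\exp_xv)$ is a homeomorphism from the tangent bundle onto $T\times T$. The path $t\mapsto\exp_x(tv)$, $0\le t\le1$, is the unique geodesic from $x$ to $\exp_xv$, and it has length $\|v\|$. By uniqueness, a nonexpansive map which fixes two points fixes the segment between them.

The projection from Beltrami coefficients to $T$ is holomorphic. Hence $\exp_xv=x+v+O(\|v\|^2)$ in any smooth chart at $x$, and therefore
\begin{equation}\label{eq:chart}
d(\exp_xu,\exp_xv)=\|u-v\|+o(\|u\|+\|v\|)\qquad(u,v\to0).
\end{equation}

\begin{proposition}[Earle \cite{Earle}]\label{prop:earle}
For $e\in T$, the function $d(\cdot,e)$ is $C^1$ on $T\setminus\{e\}$. If $e=\exp_xJ(q)$ with $q\neq0$, its differential at $x$ is $-\re\langle\,\cdot\,,q\rangle/\|q\|$.
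\end{proposition}

\subsection{Extremal length and Teichm\"uller lines}\label{subsec:lines}
Let $\MF$ be the space of measured foliations, and let $\MF_1=\{F\mid\ext_{x_0}(F)=1\}$. For $F\ne0$ put
\[
b_F(x)=\tfrac12\log\ext_x(F).
\]
Kerckhoff's formula \cite{Ker} reads
\begin{equation}\label{eq:ker}
d(x,y)=\max_{F\ne0}\bigl(b_F(y)-b_F(x)\bigr).
\end{equation}
Let $q_{F,x}\in Q_x$ be the differential of norm one whose vertical foliation is a multiple of $F$ \cite{HM,Gardiner}. It depends continuously on $([F],x)$. By Gardiner's formula \cite{Gardiner}, $b_F$ is $C^1$ with differential $-\re\langle\,\cdot\,,q_{F,x}\rangle$.

The maps $\Phi_F^t(x)=\exp_x(tJ(q_{F,x}))$, $t\in\mathbb R$, form a flow on $T$ whose orbits are geodesics, and $b_F\circ\Phi_F^t=b_F-t$. We have $R_F(t)=\Phi_F^t(x_0)$. From Gardiner's formula and \eqref{eq:J}, for $t\ge0$,
\begin{equation}\label{eq:equality}
d(x,y)\le t\ \text{ and }\ b_F(y)\le b_F(x)-t\quad\Longrightarrow\quad y=\Phi_F^t(x).
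\end{equation}
We say that $G$ is \emph{opposite to $F$ at $x$} if $q_{G,x}=-q_{F,x}$. In that case $\Phi_F^{-t}(x)=\Phi_G^t(x)$.

A pair $(F,G)$ \emph{fills} if $i(F,H)+i(G,H)>0$ for all $H\ne0$. Taking vertical and horizontal foliations is a homeomorphism from the space of non-zero quadratic differentials onto the open set $\mathcal P\subset\MF\times\MF$ of filling pairs \cite{GM,LM}. Let $\pi\colon\mathcal P\to T$ give the underlying point, and put $a_t(F,G)=(e^tF,e^{-t}G)$. Then $\pi(a_t(F,G))=\Phi_F^t(\pi(F,G))$. These points form the \emph{Teichm\"uller line} $L(F,G)$, along which $G$ is opposite to $F$.

Minsky's inequality \cite{Minsky} states that
\begin{equation}\label{eq:minsky}
i(F,G)\le e^{\,b_F(x)+b_G(x)} .
\end{equation}
Equality holds exactly when $(F,G)$ fills and $x\in L(F,G)$ \cite[Theorem 5.1]{GM}. In particular, $\max_{H\in\MF_1}i(F,H)=1$ for each $F\in\MF_1$.

\subsection{The Gardiner-Masur boundary}
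The Gardiner-Masur boundary contains $\PMF$ \cite{GM}. Under its identification with the horofunction boundary \cite{LiuSu,Walsh}, the point $[F]$ corresponds to the function $b_F-b_F(x_0)$. Hence $R_F$ converges to $[F]$ if and only if
\begin{equation}\label{eq:busemann}
\lim_{t\to\infty}\bigl(d(y,R_F(t))-t\bigr)=b_F(y)-b_F(x_0)\qquad\text{for all }y\in T.
\end{equation}
We call $F\ne0$ \emph{uniquely ergodic} if $i(F,H)=0$ holds only for multiples $H$ of $F$. Such an $F$ fills with every $G\ne0$ outside $[F]$. A \emph{maximal rational} foliation is a positively weighted pants decomposition.

\begin{proposition}\label{prop:busemann}
\begin{enumerate}
\item If $F$ is uniquely ergodic, then \eqref{eq:busemann} holds \cite{MiII,Walsh}.
\item If $F$ is maximal rational, then \eqref{eq:busemann} fails \cite[Theorem 1.2]{Mi}.
\end{enumerate}
\end{proposition}

\subsection{The mapping class group and the Thurston measure}\label{subsec:mod}
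The group $\Mod$ acts properly discontinuously on $T$ and on $\mathcal P$, and $\ext_{\psi x}(\psi F)=\ext_x(F)$ for $\psi\in\Mod$. Its action on $\PMF$ is minimal.

A pseudo-Anosov $\varphi$ has foliations $F^\pm$ with $\varphi F^\pm=\lambda^{\pm1}F^\pm$, where $\lambda>1$. We have $\varphi^n[F]\to[F^+]$ whenever $[F]\ne[F^-]$. The pairs $([F^+],[F^-])$ are dense in $\PMF\times\PMF$ \cite{FLP,MP}. Hence the pairs $(y,[F^+])$ with $y\in L(F^+,F^-)$ are dense in $T\times\PMF$.

Let $\mu$ be the Thurston measure on $\MF$. It is $\Mod$-invariant and homogeneous. A subset of $\PMF$ has positive measure if the cone over it does. Almost every foliation is uniquely ergodic \cite{Masur82}. The measure $\nu=\mu\times\mu$ on $\mathcal P$ is invariant under $\Mod$ and $a_t$. By the theorem of Masur and Veech, the quotient of $\{(F,G)\in\mathcal P\mid i(F,G)\le c\}$ by $\Mod$ has finite measure for every $c$ (see \cite{Masur82,Veech}, and \cite{ABEM} for this description of the measure).

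\section{Fixed points of nonexpansive maps}

\subsection{Half-spaces of tangent vectors}
For a Euclidean norm, the duality map sends half-spaces to half-spaces. For the Teichm\"uller norm this never happens.

\begin{lemma}[Half-spaces]\label{lem:half}
There are no non-zero $w\in V_x$ and $\phi\in Q_x$ such that, for all $q\in Q_x$,
\[
\re\langle J(q),\phi\rangle>0\quad\Longrightarrow\quad\re\langle w,q\rangle\ge0 .
\]
\end{lemma}

\begin{proof}
Suppose that $w$ and $\phi$ exist. For $q\in Q_x$ put $a=\langle J(q),\phi\rangle$ and $b=\langle w,q\rangle$. Applying the hypothesis to $e^{i\theta}q$, we see that $\re(e^{-i\theta}a)>0$ implies $\re(e^{i\theta}b)\ge0$. If $ab\ne0$, this forces $\arg a=-\arg b$. So $ab$ is real in every case.

Define a complex linear operator on $Q_x$ by $Aq=\langle w,q\rangle\phi$. We have just shown that $\langle J(q),Aq\rangle$ is real for all $q$. Hence $q_t=e^{itA}q$ satisfies
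\[
\frac{d}{dt}\,\frac12\|q_t\|^2=\re\langle J(q_t),iAq_t\rangle=0 .
\]
Thus $e^{itA}$ is a one-parameter group of isometries. By Proposition \ref{prop:royden}, it consists of scalars. It acts trivially on $\ker A$, which is non-zero because $\xi\ge2$. Therefore $A=0$, a contradiction.
\end{proof}

\subsection{Maps fixing an open set}

\begin{proposition}[Identity theorem]\label{prop:open}
If $f\colon T\to T$ is nonexpansive and $\Fix(f)$ has an interior point, then $f$ is the identity.
\end{proposition}

\begin{proof}
Let $O$ be the interior of $\Fix(f)$, and suppose $O\ne T$. We work in a smooth chart around a boundary point of $O$. Take a point of $O$ close to that boundary point, and let $B$ be the largest open Euclidean ball about it contained in $O$. There is $x\in\partial B\setminus O$, and $f(x)=x$. Choose $\phi\in Q_x$ such that the vectors pointing strictly into $B$ are those with $\re\langle v,\phi\rangle>0$.

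Since $x\notin O$, there are $x_n\to x$ with $f(x_n)\ne x_n$. After passing to a subsequence, the Euclidean unit vectors in the directions $f(x_n)-x_n$ converge to some $w\in V_x\setminus\{0\}$.

Let $\re\langle v,\phi\rangle>0$. For small $s>0$, the point $e=x+sv$ lies in $B$ and is fixed. Hence
\[
d(f(x_n),e)\le d(x_n,e).
\]
Both $x_n$ and $f(x_n)$ tend to $x$, and $d(\cdot,e)$ is $C^1$ near $x$. So the derivative of $d(\cdot,e)$ at $x$ in the direction $w$ is at most $0$. By Proposition \ref{prop:earle}, this says
\[
\re\langle w,J^{-1}(\exp_x^{-1}e)\rangle\ge0 .
\]
Since $\exp_x^{-1}e=sv+o(s)$, dividing by $s$ and letting $s\to0$ gives $\re\langle w,J^{-1}(v)\rangle\ge0$. This contradicts Lemma \ref{lem:half}.
\end{proof}

\subsection{Maps fixing finitely many points}
We say that non-zero differentials $q_1,\dots,q_k\in Q_x$ are \emph{in general position} if the vectors $J(t_1q_1+\dots+t_kq_k)$, with all $t_j\ge0$, span $V_x$ over $\mathbb R$. The proof of the next lemma is a standard argument for smooth normed spaces (cf.\ \cite{Bruck1}).

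\begin{lemma}\label{lem:normed}
Let $q_1,\dots,q_k$ be in general position. If $h\colon V_x\to V_x$ is nonexpansive and fixes $tJ(q_j)$ for all $t\ge0$ and all $j$, then $\Fix(h)$ has an interior point.
\end{lemma}

\begin{proof}
For $v\in V_x$ we have $\|tJ(q_j)-h(v)\|\le\|tJ(q_j)-v\|$. As $t\to\infty$,
\[
\|tJ(q_j)-v\|=t\|q_j\|-\re\langle v,q_j\rangle/\|q_j\|+o(1),
\]
and likewise for $h(v)$. Hence $\re\langle h(v),q_j\rangle\ge\re\langle v,q_j\rangle$.

Now let $q=\sum t_jq_j$ with $t_j\ge0$, and take $v=J(q)$. Then $\re\langle h(v),q\rangle\ge\|q\|^2$. Also $\|h(v)\|\le\|q\|$, because $h(0)=0$. By \eqref{eq:J}, $h(v)=v$. Thus $\Fix(h)$ contains $0$ and a basis of $V_x$. It is convex, since $V_x$ is strictly convex.
\end{proof}

\begin{proposition}[Finitely many fixed points]\label{prop:finite}
Let $q_1,\dots,q_k\in Q_x$ be in general position, and put $x_j=\exp_xJ(q_j)$. A nonexpansive map $f\colon T\to T$ which fixes $x,x_1,\dots,x_k$ is the identity.
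\end{proposition}

\begin{proof}
Let $h$ be any nonexpansive map fixing these points. It fixes the segments from $x$ to the $x_j$. For $s>0$, define $h_s\colon V_x\to V_x$ by
\[
h_s(v)=s^{-1}\exp_x^{-1}\bigl(h(\exp_x(sv))\bigr).
\]
Then $\|h_s(v)\|\le\|v\|$. By \eqref{eq:chart}, $\|h_s(u)-h_s(v)\|\le\|u-v\|+o(1)$ as $s\to0$, uniformly on bounded sets. So along some sequence $s\to0$, the maps $h_s$ converge locally uniformly to a nonexpansive map $h_0$. It fixes the rays through the vectors $J(q_j)$.

By Lemma \ref{lem:normed}, $h_0$ is the identity on some closed ball. For small $s$ in the sequence, $h_s$ moves the points of this ball by less than half its radius. By Brouwer's theorem, the image of $h_s$ contains the concentric ball of half the radius. Hence $h(T)$ has an interior point.

We now use the limit retraction, as in holomorphic iteration theory \cite{Abate}. Since $f$ has a fixed point, the locally uniform limits of sequences $f^{n_l}$ with $n_l\to\infty$ form a non-empty compact semigroup. It contains an idempotent $r=\lim f^{n_l}$. Apply the above to $h=r$. Then $\Fix(r)=r(T)$ has an interior point, so $r$ is the identity by Proposition \ref{prop:open}. It follows that
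\[
d(y,z)=\lim_{l\to\infty}d(f^{n_l}(y),f^{n_l}(z))\le d(f(y),f(z))\le d(y,z).
\]
Thus $f$ preserves distances, and maps geodesic rays from $x$ to geodesic rays from $x$.

Finally take $h=f$. Then $h_s$ does not depend on $s$, so $h_0=\exp_x^{-1}\circ f\circ\exp_x$. Hence $f$ fixes an open set, and Proposition \ref{prop:open} applies again.
\end{proof}

\subsection{Proof of Theorem \ref{thm:three}}\label{subsec:three}
Let $\mathcal Q_2$ be the connected complex manifold of triples $(x,q_1,q_2)$ with $q_1,q_2\in Q_x$. It is homeomorphic to $T^3$ via
\[
(x,q_1,q_2)\mapsto(x,\exp_xJ(q_1),\exp_xJ(q_2)).
\]
Let $\mathcal G$ be the image of the set where $q_1,q_2$ are in general position. It is open and $\Mod$-invariant. In view of Proposition \ref{prop:finite}, it remains to prove density. We first find one example.

\begin{lemma}\label{lem:example}
There are $t_1,\dots,t_{2\xi}>0$ and $(x,q_1,q_2)\in\mathcal Q_2$ such that the vectors $J(q_1+t_jq_2)$ form a real basis of $V_x$.
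\end{lemma}

\begin{proof}
Fix a pants decomposition $\alpha_1,\dots,\alpha_\xi$. Let $x$ be a point at which these curves have hyperbolic length $\ell$, and let $\ell\to0$. The standard collars $A_k$ of the $\alpha_k$ are disjoint and have modulus $\pi/\ell-O(1)$. Every annulus with core $\alpha_k$ lifts to the annular cover, whose modulus is $\pi/\ell$. Hence $\ext_x(\alpha_k)\ge\ell/\pi$.

Put $\phi_k=q_{\alpha_k,x}$. In the metric $|\phi_k|$, every curve homotopic to $\alpha_k$ has length at least $\ext_x(\alpha_k)^{1/2}$. The definition of the modulus then gives
\[
\int_{A_k}|\phi_k|\ \ge\ \ext_x(\alpha_k)\cdot\operatorname{modulus}(A_k)\ \ge\ 1-O(\ell).
\]
Since $\|\phi_k\|=1$, the mass of $\phi_k$ outside $A_k$ tends to $0$.

Fix non-zero complex numbers $c_k$, and let $q=\sum c_k\phi_k$. Then $\int_{A_k}|q-c_k\phi_k|\to0$. Almost everywhere,
\[
|\phi_k|\,\Bigl|\frac{q}{|q|}-\frac{c_k\phi_k}{|c_k\phi_k|}\Bigr|\le\frac{2\,|q-c_k\phi_k|}{|c_k|}.
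\]
Therefore $\langle J(q),\phi_k\rangle/\|q\|\to\bar c_k/|c_k|$. We take $q_1=\sum ik\,\phi_k$ and $q_2=\sum\phi_k$. For each $t>0$ we get
\begin{equation}\label{eq:limitcoords}
\frac{\langle J(q_1+tq_2),\phi_k\rangle}{\|q_1+tq_2\|}\ \longrightarrow\ \frac{t-ik}{\sqrt{t^2+k^2}}\qquad(k=1,\dots,\xi).
\end{equation}

The real and imaginary parts of these limits are $2\xi$ linearly independent functions of $t>0$. Indeed, suppose that $\sum_k(u_kt+v_k)/\sqrt{t^2+k^2}=0$ with $u_k,v_k$ real. This identity extends analytically to $\re t>0$. As $t\to ik$, all terms other than the $k$-th stay bounded. Hence $iku_k+v_k=0$, and so $u_k=v_k=0$.

We can thus choose $t_1,\dots,t_{2\xi}$ at which the matrix of values of these functions is invertible. By \eqref{eq:limitcoords}, the vectors $J(q_1+t_jq_2)$ are independent when $\ell$ is small.
\end{proof}

With these $t_j$, let $\mathcal U\subset\mathcal Q_2$ be the set where each $q_1+t_jq_2$ lies in the principal stratum, that is, has only simple zeros and has a simple pole at every puncture. It is the complement of a proper complex analytic subset, so it is open, dense and connected.

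On the principal stratum the norm is a quadratic form in period coordinates. Hence the norm is real analytic there, and so is $J$, the fiberwise derivative of $\frac12\|\cdot\|^2$. Therefore the real exterior product
\[
J(q_1+t_1q_2)\wedge\dots\wedge J(q_1+t_{2\xi}q_2)
\]
is real analytic on $\mathcal U$. It is continuous on $\mathcal Q_2$, and by Lemma \ref{lem:example} it is not identically zero. Hence it is non-zero on a dense set. This proves Theorem \ref{thm:three}.\qed

\section{Maps of bounded displacement}

\subsection{The flow toward a non-Busemann point}
In a Hadamard manifold, the geodesic flow toward a point at infinity is nonexpansive. The behavior of pairs of Teichm\"uller geodesics has been studied since \cite{Masur75}; see in particular \cite{Amano,Rafi,FBR}. The following statement is the one we need.

\begin{proposition}\label{prop:flow}
Let $G$ be a maximal rational foliation and let $D>0$. Then $\Phi_G^D$ is not nonexpansive.
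\end{proposition}

\begin{proof}
Suppose that it is. Let $B(y)=\lim_{t\to\infty}(d(y,R_G(t))-t)$. This function is $1$-Lipschitz, and $B(R_G(t))=-t$. For each $y$, the quantity $B(\Phi_G^t(y))+t$ is non-decreasing in $t$. Denote its limit as $t\to\infty$ by $u(y)$. Then
\[
B\le u,\qquad u(x_0)=0,\qquad u\circ\Phi_G^t=u-t .
\]
For every $n\ge1$, our assumption gives $|B(\Phi_G^{nD}(y))-B(\Phi_G^{nD}(z))|\le d(y,z)$. Hence $u$ is finite and $1$-Lipschitz.

Let $y$ be a point where $u$ is differentiable. The differential has norm at most $1$, and takes the value $-1$ on the unit vector $J(q_{G,y})$. By \eqref{eq:J} it equals $-\re\langle\,\cdot\,,q_{G,y}\rangle$, which is the differential of $b_G$. By Rademacher's theorem, the locally Lipschitz function $u-b_G$ is constant. Thus $B\le b_G-b_G(x_0)$.

On the other hand, \eqref{eq:ker} gives
\[
b_G(y)-b_G(x_0)=b_G(y)-b_G(R_G(t))-t\le d(y,R_G(t))-t .
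\]
So $B=b_G-b_G(x_0)$, contrary to (2) of Proposition \ref{prop:busemann}.
\end{proof}

\subsection{Displacement measured by extremal length}
For a nonexpansive map $f\colon T\to T$, put
\[
\delta_f(y,F)=b_F(f(y))-b_F(y).
\]
This is a continuous function on $T\times\PMF$. It satisfies $\delta_{\psi f\psi^{-1}}(\psi y,\psi F)=\delta_f(y,F)$ for $\psi\in\Mod$. By \eqref{eq:ker},
\begin{equation}\label{eq:disp}
d(y,f(y))=\max_F\delta_f(y,F).
\end{equation}
Since $b_F\circ f$ is $1$-Lipschitz and $b_F$ decreases at unit speed along $\Phi_F$,
\begin{equation}\label{eq:monotone}
t\mapsto\delta_f(\Phi_F^t(y),F)\quad\text{is non-decreasing.}
\end{equation}

The idea of the next proof is as follows. By \eqref{eq:monotone}, a displacement which is almost maximal persists along a geodesic. It therefore persists along an open set of geodesics, and the mapping class group carries any configuration into that set.

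\begin{proposition}\label{prop:tight}
Let $f\colon T\to T$ be nonexpansive, and suppose that $D=\sup_yd(y,f(y))$ is finite. Then $\Phi_G^D$ is nonexpansive for every $G\ne0$.
\end{proposition}

\begin{proof}
Fix $G$ and $x_1,x_2\in T$. Let $\epsilon>0$, and let $U$ be a neighborhood of $[G]$ in $\PMF$. By \eqref{eq:disp}, the open set $\{\delta_f>D-\epsilon\}$ is non-empty. By \S\ref{subsec:mod}, there are a pseudo-Anosov $\varphi$ and a point $y\in L(F^+,F^-)$ with
\[
\delta_f(y,F^+)>D-\epsilon .
\]
By minimality, some translate of $[F^-]$ lies in $U$. Conjugating $f$ and $\varphi$ by the same mapping class does not change $D$. So we may assume that $[F^-]\in U$.

For $j=1,2$, let $F_j\in\MF_1$ be opposite to $F^-$ at $x_j$. Then $\varphi^n[F_j]\to[F^+]$. Hence the line $L(\varphi^nF_j,F^-)$ contains a point $y_{j,n}$ with $y_{j,n}\to y$. For large $n$ we have $\delta_f(y_{j,n},\varphi^nF_j)>D-\epsilon$.

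The same line contains $\varphi^nx_j$, and
\[
b_{F^-}(\varphi^nx_j)=b_{F^-}(x_j)+n\log\lambda\to\infty .
\]
So for large $n$ we have $\varphi^nx_j=\Phi^t_{\varphi^nF_j}(y_{j,n})$ with $t>0$. By \eqref{eq:monotone}, $\delta_f(\varphi^nx_j,\varphi^nF_j)>D-\epsilon$. Fix an $n$ which works for both $j$, and put $z_j=\varphi^{-n}f(\varphi^nx_j)$. We obtain
\[
d(z_1,z_2)\le d(x_1,x_2),\qquad d(x_j,z_j)\le D,\qquad b_{F_j}(z_j)-b_{F_j}(x_j)>D-\epsilon .
\]

Now let $\epsilon\to0$ and let $U$ shrink to $[G]$. Then $F_j$ converges to the foliation $F_j^0\in\MF_1$ opposite to $G$ at $x_j$. Along a subsequence, $z_j$ converges to a point $z_j^0$. By \eqref{eq:equality}, $x_j=\Phi^D_{F_j^0}(z_j^0)$, that is, $z_j^0=\Phi_G^D(x_j)$. Since $d(z_1^0,z_2^0)\le d(x_1,x_2)$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:qi}}
If $f$ is nonexpansive and $D=\sup_y d(y,f(y))$ is finite, Propositions \ref{prop:flow} and \ref{prop:tight} force $D=0$. This is the first assertion.

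Let $f$ be a nonexpansive quasi-isometry. By \cite[Theorem 1.1]{EMR}, there is an isometry $\Psi$ of $T$ such that $d(f(y),\Psi(y))$ is bounded. The first assertion applies to $\Psi^{-1}\circ f$ and gives $f=\Psi$.\qed

\section{Sets of foliations of positive measure}

\subsection{Julia's lemma}
For a nonexpansive map $f$, define the lower semicontinuous function
\[
\rho_f(F)=\sup_{y\in T}\delta_f(y,F)\in(-\infty,\infty]
\]
on $\PMF$. It plays the role of the logarithm of an angular derivative at a boundary fixed point. The following is the usual proof of Julia's lemma (cf.\ \cite{Abate}).

\begin{lemma}[Julia's lemma]\label{lem:julia}
If $F$ is uniquely ergodic, then $\delta_f(R_F(t),F)$ increases to $\rho_f(F)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Monotonicity is \eqref{eq:monotone}. For $y\in T$ we have $b_F(f(y))\le b_F(f(R_F(t)))+d(y,R_F(t))$. Hence
\[
\delta_f(y,F)\le\delta_f(R_F(t),F)+\bigl(d(y,R_F(t))-t-b_F(y)+b_F(x_0)\bigr).
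\]
The term in parentheses tends to $0$ by (1) of Proposition \ref{prop:busemann}.
\end{proof}

\subsection{Magnification by mapping classes}
We say that a sequence of sets $E_k\subset\PMF$ \emph{becomes dense} if every non-empty open set meets $E_k$ for all large $k$. The next lemma replaces the Lebesgue density theorem. Its proof is in the spirit of Hopf's argument.

\begin{lemma}[Magnification]\label{lem:magnify}
If a Borel set $E\subset\PMF$ has positive measure, there are $\psi_k\in\Mod$ such that $\psi_kE$ becomes dense.
\end{lemma}

\begin{proof}
We may assume that $E$ is compact and consists of uniquely ergodic classes. Let $U_1,\dots,U_N\subset\PMF$ be non-empty open sets. It suffices to find $\psi\in\Mod$ such that $\psi E$ meets every $U_j$.

\emph{Recurrence.}
Let $\hat E\subset\MF\setminus\{0\}$ be the cone over $E$. Choose $F_0\in\hat E$ such that every neighborhood of $F_0$ meets $\hat E$ in positive measure. By minimality, there are $h_j\in\Mod$ with $h_j[F_0]\in U_j$. Choose $G_0$ which fills with $F_0$ and with each $h_jF_0$.

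Take neighborhoods $W$ of $F_0$ and $W'$ of $G_0$ so small that $h_jW$ projects into $U_j$, and that
\[
B=W\times W'\qquad\text{and}\qquad B_j=h_jW\times W'
\]
have compact closure in $\mathcal P$. The set $A=(\hat E\cap W)\times W'$ has positive measure. Put
\[
A_t=\{p\in A\mid a_t(p)\in\Mod\cdot B\}.
\]
The image $\bar A$ of $A$ in $\mathcal P/\Mod$ lies in a flow-invariant set of finite measure. By Khintchine's recurrence theorem, the measure of $\bar A\cap a_{-t}(\bar A)$ does not tend to $0$. The image of $A_t$ contains this intersection. Hence there is $c>0$ with $\nu(A_t)\ge c$ for arbitrarily large $t$.

For $p=(F,G)\in A_t$, let $\psi=\psi_p$ be the first element, in a fixed enumeration of $\Mod$, with $\psi a_t(p)\in B$. Define
\[
F_j=\psi^{-1}h_j\psi F,\qquad p_j=(F_j,G).
\]
Then $\psi a_t(p_j)\in B_j$, and in particular $\psi[F_j]\in U_j$. So it is enough to find $t$ and $p\in A_t$ with $[F_j]\in E$ for all $j$.

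\emph{The map $p\mapsto p_j$ has bounded multiplicity.}
On each set where $\psi_p$ is constant, this map is injective and preserves $\nu$. By proper discontinuity, there is $M$, independent of $t$, such that at most $M$ mapping classes send a given point of $\mathcal P$ into $B_j$. Hence, for every Borel set $Z$,
\begin{equation}\label{eq:mult}
\nu\{p\in A_t\mid p_j\in Z\}\le M\,\nu(Z).
\end{equation}

\emph{The class $[F_j]$ is close to $E$.}
The constants below are independent of $t$ and $p$. The points $\pi(p)$ and $\psi\pi(a_t(p))$ lie in the bounded set $\pi(B)$, and $d(\pi(p),\pi(a_t(p)))=t$. Thus $d(x_0,\psi x_0)\le t+C$. Write $F_j=e^{-t}\psi^{-1}F'$ with $F'\in h_jW$. By \eqref{eq:ker},
\[
\ext_{x_0}(F_j)=e^{-2t}\ext_{\psi x_0}(F')\le e^{2C}\ext_{x_0}(F').
\]
Moreover $i(F_j,G)$ is bounded away from $0$, since it is a value of $i$ on $B_j$. So $F_j$ lies in a fixed compact set $K\subset\MF\setminus\{0\}$. Finally,
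\[
i(F,F_j)=e^{-2t}\,i(e^t\psi F,F')=O(e^{-2t}),
\]
because $e^t\psi F\in W$. Now $E$ is compact and its members are uniquely ergodic. It follows that $[F_j]$ lies in any prescribed neighborhood $O$ of $E$ once $t$ is large, uniformly in $p$.

\emph{Conclusion.}
For such $t$, \eqref{eq:mult} gives
\[
\nu\{p\in A_t\mid[F_j]\notin E\}\le M\,\mu(W')\,\mu\{H\in K\mid[H]\in O\setminus E\}.
\]
The right side tends to $0$ as $O$ shrinks to $E$. Choose $O$ so that it is less than $c/N$, and then a large $t$ with $\nu(A_t)\ge c$. Some $p\in A_t$ then has $[F_j]\in E$ for all $j$.
\end{proof}

\section{Proof of Theorem \ref{thm:boundary}}
Let $f\colon T\to T$ be nonexpansive. We show that $f$ is the identity if $\{\rho_f<\infty\}$ has positive measure. The first step uses Theorem \ref{thm:qi}, and the second uses Proposition \ref{prop:finite}.

\subsection{Finite values of $\rho_f$ are almost never positive}

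\begin{lemma}\label{lem:zero}
The set $\{0<\rho_f<\infty\}$ has measure zero.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{lem:julia}, there are $C,\eta,t_0>0$ and a compact set $E$ of uniquely ergodic classes, of positive measure, such that
\begin{equation}\label{eq:E}
\rho_f(F)\le C,\qquad\delta_f(R_F(t),F)\ge\eta\qquad([F]\in E,\ t\ge t_0).
\end{equation}
Take $\psi_k$ from Lemma \ref{lem:magnify}. Put $E_k=\psi_kE$ and $f_k=\psi_kf\psi_k^{-1}$. Then $\delta_{f_k}\le C$ on $T\times E_k$.

We first show that a subsequence of $f_k$ converges to the identity. Write $f_k(x_0)=\Phi_H^s(x_0)$ with $H\in\MF_1$ and $s\ge0$. For $F\in\MF_1$ with $[F]\in E_k$, inequality \eqref{eq:minsky} at the point $f_k(x_0)$ gives $i(F,H)\le e^{C-s}$. The sets $E_k$ become dense, and $i$ is uniformly continuous on $\MF_1\times\MF_1$. So for large $k$ we can choose such an $F$ with $i(F,H)\ge1/2$. Hence $s\le C+\log2$.

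We may therefore assume that $f_k$ converges locally uniformly to a nonexpansive map $f_\infty$. By continuity and density, $\delta_{f_\infty}\le C$ on $T\times\PMF$. By \eqref{eq:disp} and Theorem \ref{thm:qi}, $f_\infty$ is the identity.

Next we find a bounded sequence of points which $f_k$ moves by at least $\eta$. Write
\[
y_k=\psi_kx_0=\Phi_{H_k}^{r_k}(x_0),\qquad H_k\in\MF_1,\quad r_k\ge0.
\]
Then $r_k\to\infty$. Otherwise $\psi_k$ would be constant along a subsequence, and the closed set $E$ would be all of $\PMF$.

Pass to a subsequence with $H_k\to H_\infty$. Choose a uniquely ergodic $F_\infty\in\MF_1$ with $i(F_\infty,H_\infty)>0$, and $F_k\in\MF_1$ with $[F_k]\in E_k$ and $F_k\to F_\infty$. By \eqref{eq:minsky} at $y_k$,
\[
t_k:=b_{F_k}(y_k)\ge r_k+\log i(F_k,H_k)\longrightarrow\infty .
\]
Let $G_k\in\MF_1$ be opposite to $F_k$ at $y_k$. Since $b_{G_k}(y_k)\ge-r_k$, the equality case of \eqref{eq:minsky} gives
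\[
\log i(F_k,G_k)=t_k+b_{G_k}(y_k)\ge\log i(F_k,H_k).
\]
So a subsequence of $G_k$ converges to some $G_\infty$ with $i(F_\infty,G_\infty)>0$. The pair $(F_\infty,G_\infty)$ fills, because $F_\infty$ is uniquely ergodic.

The point $z_k=\Phi_{F_k}^{t_k}(y_k)$ is the point of $L(F_k,G_k)$ where $b_{F_k}=0$. Hence $z_k$ converges in $T$. On the other hand, $\psi_k^{-1}z_k=R_{\psi_k^{-1}F_k}(t_k)$. So \eqref{eq:disp} and \eqref{eq:E} give $d(z_k,f_k(z_k))\ge\eta$ for large $k$. This contradicts the convergence of $f_k$ to the identity.
\end{proof}

\subsection{Maps preserving many horoballs}

\begin{lemma}\label{lem:horoballs}
If $E=\{\rho_f\le0\}$ has positive measure, then $f$ is the identity.
\end{lemma}

\begin{proof}
Choose a filling pair $(F,G)$, a point $x\in L(F,G)$ and foliations $F_1,\dots,F_{2\xi}$ such that the vectors $J(q_{F_j,x})$ form a real basis of $V_x$. If the foliations are perturbed slightly, the same conditions hold at a nearby point $x$. By Lemma \ref{lem:magnify}, we may thus arrange that all their classes lie in $\psi E$ for one $\psi\in\Mod$.

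The map $h=\psi f\psi^{-1}$ then increases none of the functions $b_F$, $b_G$, $b_{F_j}$. In particular, by \eqref{eq:minsky},
\[
\log i(F,G)\le b_F(h(x))+b_G(h(x))\le b_F(x)+b_G(x)=\log i(F,G).
\]
Hence $h(x)\in L(F,G)$ and $b_F(h(x))=b_F(x)$. This means that $h(x)=x$.

Let $x_j=\Phi_{F_j}^1(x)$. Then $d(x,h(x_j))\le1$ and $b_{F_j}(h(x_j))\le b_{F_j}(x)-1$. By \eqref{eq:equality}, $h(x_j)=x_j$. The differentials $q_{F_j,x}$ are in general position, so $h$ is the identity by Proposition \ref{prop:finite}. Hence so is $f$.
\end{proof}

\subsection{Conclusion}
Suppose that $f$ is not the identity. By Lemmas \ref{lem:zero} and \ref{lem:horoballs}, $\rho_f=\infty$ almost everywhere. Almost every $F$ is uniquely ergodic, so Lemma \ref{lem:julia} gives
\[
\frac12\log\frac{\ext_{f(R_F(t))}(F)}{\ext_{R_F(t)}(F)}=\delta_f(R_F(t),F)\longrightarrow\infty
\]
for almost every $[F]$. By \eqref{eq:disp}, this quantity is at most $d(R_F(t),f(R_F(t)))$. This proves Theorem \ref{thm:boundary}.\qed

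\end{document}
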